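\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cLG}{\widehat{LG}}
\newcommand{\hv}{h^\vee}
\newcommand{\Cint}{C^{\mathrm{int}}}
\newcommand{\Greg}{\Gamma^{\mathrm{reg}}}
\newcommand{\RR}{\operatorname{RR}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Pf}{\noindent{\it Pf:} }

\begin{document}
\title[Riemann-Roch of the fusion product]{Riemann-Roch of the fusion product of co-adjoint orbits: a short proof}
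\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we give a short proof of Chang's theorem [C, Theorem 4.1]. It says that the Riemann-Roch character of the fusion product of two co-adjoint orbits is the product of the two characters in the Verlinde algebra.

Throughout, $G$ is a compact, simple, simply connected Lie group of rank $l$, with maximal torus $T$, Weyl group $W$, roots $\Delta\supset\Delta_+$, highest root $\theta$ and dual Coxeter number $\hv$. We identify $\ft$ with $\ft^*$ by the invariant form with $(\theta|\theta)=2$. The coroot lattice is $M$ and the weight lattice is $P=M^*$. We scale $\exp:\ft\to T$ to have kernel $M$, so that $e^\nu(\exp\xi)=e^{2\pi\sqrt{-1}(\nu|\xi)}$. Let $C$ be the closed alcove, $\rho$ the half sum of $\Delta_+$, and $\chi_c$ the irreducible character of highest weight $c$. For an integer $k>0$ put
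$$P_+^k=P\cap kC,\qquad D=\prod_{\alpha\in\Delta_+}(1-e^{-\alpha}),\qquad \Gamma=\exp\Big(\frac{M^*}{k+\hv}\Big),$$
and let $\Greg$ be the set of regular elements of $\Gamma$.

To a generic pair $\lambda,\lambda'\in P_+^k$, Chang attaches a compact $G$-orbifold $Y=G\times_TX$, the fusion product, with a line bundle $V$. The heart of his theorem is the identity
$$\RR(Y,V)(s)=\chi_\lambda(s)\chi_{\lambda'}(s),\qquad s\in\Greg ,$$
which is the rule proposed by Verlinde [V]. The full statement is Theorem \ref{main} below.

The orbifold $X$ has an open part and $l+1$ boundary divisors, one for each wall of $C$. The fixed points in the open part are easy to handle. The difficulty is to show that the many fixed components on the boundary contribute nothing at $s\in\Greg$. We do this without finding them.

A character $f$ of $G$ gives two virtual bundles on $X$. One is the constant bundle $f(x)$. The other, $f(y)$, agrees with it on the open part but is twisted along the boundary. The proof has two steps.
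\begin{enumerate}
\item[1).] Tensoring with $f(x)$ or with $f(y)$ has the same effect on Riemann-Roch at $s\in\Greg$ (Proposition \ref{linear}). The difference is a sum of terms on the boundary divisors, and a reflection cancels these in pairs.
\item[2).] For $f=|D|^2$, the bundle $f(y)$ is zero on the boundary, because of a Koszul complex. So only interior fixed points contribute, and we divide by $f(s)\ne0$ (Proposition \ref{interior}).
\end{enumerate}
Beyond the definition of $Y$, the tools are the symplectic cross-section theorem, the fixed point formula for compact orbifolds, and the Lichnerowicz formula.

We prove all three parts of the theorem, for every $G$ and under the same genericity assumptions as [C]. The passage from Riemann-Roch to $H^0$ in [C, Sect.~5] is a separate vanishing question, which we do not treat.

\subsection{Relation with earlier work}
The proof in [C] quotes the main theorem of [C2]. That theorem is obtained by describing the boundary fixed components, with their weights, curvatures and isotropy groups, and cancelling their contributions by a series of identities. We take only the definition of $Y$ from these two papers.

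Alekseev, Meinrenken and Woodward [AMW] proved a fixed point formula for loop group actions by symplectic cutting, with no genericity assumption. Meinrenken [M2] and Loizides and Song [LS] quantize such actions by twisted $K$-homology and by index theory on a non-compact transversal. The comparison with the reduced spaces is then a further theorem, see [AMW, LoM]. Szenes and Trapeznikova [ST] prove the parabolic Verlinde formula for $SU(r)$ by wall-crossing and iterated residues. These works go beyond Chang's theorem in various directions. For that theorem, the argument below needs no gluing formula, no ``quantization commutes with reduction'', no twisted or non-compact index theory, and no residues.

\subsection{Acknowledgment}
Several ideas are borrowed. The theorem is Chang's, and so is the reduction to $SU(2)$ in Lemma \ref{weights}. The plan of proving linearity over the representation ring and then localizing is modelled on [AS] and [M2]; in the latter, linearity is built into the definition. Weyl antisymmetry coming from a flag fibration, of which Lemma \ref{vanish} is the rank one case, is central in [ST], and affine Weyl antisymmetry is also used in [C2, TW, LS]. The step I have not seen elsewhere is Proposition \ref{linear}, a discrete Green's formula proved by the reflection principle, and its use to remove the boundary.

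\section{Flat connections on a pair of pants and the fusion product}

\subsection{Affine notation}
Let $\cLG$ be the basic central extension of the loop group, and $H=T\times U(1)\subset\cLG$. The simple affine coroots $\alpha_0^\vee,\dots,\alpha_l^\vee$ are a basis of the integral lattice of $H$, see [K, Chap.~6]. Let $U_i\subset H$ be the circle generated by $\alpha_i^\vee$, and let $\Lambda_0,\dots,\Lambda_l$ be the dual basis of the character lattice $\hat P$. For $\nu\in\hat P\otimes\R$ we write
$$\nu_i=\langle\nu,\alpha_i^\vee\rangle,\qquad r_i\nu=\nu-\nu_i\alpha_i ,$$
where $\alpha_0=-\theta$. We regard $\ft$ as the subspace of level $0$. On it, $r_0$ acts as the reflection $r_\theta\in W$. We have $r_i\Lambda_j=\Lambda_j$ for $j\neq i$, and
$$\hat\rho=\sum_i\Lambda_i=\rho+\hv\Lambda_0 .$$

The alcove is defined by $\ell_i(\xi):=(\xi+\Lambda_0)_i\ge0$. Let $C_i$ be the open facet in $\{\ell_i=0\}$, and $K_i\subset \cLG$ its stabilizer. This group is compact and connected, with maximal torus $H$ and roots $\pm\alpha_i$. Its semisimple part is denoted by $SU(2)_i$.

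\subsection{The moduli space}
Fix $\lambda,\lambda'\in P_+^k$ and put $a=\lambda/k$, $b=\lambda'/k$. Let $\cC_a,\cC_b$ be the conjugacy classes of $\exp a,\exp b$. Consider flat connections on the three-holed sphere whose first two boundary holonomies lie in $\cC_a,\cC_b$. Let $\cM$ be their quotient by the gauge transformations which are trivial on the third circle. We recall the following standard facts from [MW, AMM].

The space $\cM$ is a Hamiltonian $LG$-manifold, with symplectic form $\omega$ and proper moment map $\mu$. The form $k\omega$ is prequantized by an $\cLG$-equivariant line bundle $L$ of level $k$. Taking holonomies gives
$$N:=\mu^{-1}(\ft)=\{(g,g',\mu)\in\cC_a\times\cC_b\times\ft\ |\ gg'=\exp\mu\}.$$
Our sign convention is that of Borel-Weil theory. Near a fixed point $p$ with tangent weights $\gamma_j$, a moment map has the form $\mu(p)-\sum|z_j|^2\gamma_j$.

By the cross-section theorem [MW], the sets
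$$N^\circ=\mu^{-1}(\Cint),\qquad S_i=K_i\cdot\mu^{-1}(\Cint\cup C_i)$$
are finite dimensional symplectic submanifolds. Along $N^\circ$ there is a splitting of symplectic $H$-bundles
\begin{equation}\label{split}
TS_i=TN^\circ\oplus\C_{\alpha_i},
\end{equation}
whose second summand is the tangent space of a co-adjoint orbit of $K_i$.

As in [C, Sect.~2.3, 4.1], the pair is called {\it generic} if $a,b\in\Cint$ and $\mu$ is transversal to $\ft$. We assume this from now on. Transversality means that no nonzero element of $\ft^\perp\subset L\mathfrak g$ fixes a point of $N$. Any element of a compact semisimple Lie algebra is conjugate to one orthogonal to a given Cartan subalgebra. Hence:
\begin{enumerate}
\item[(T)] For $m\in N$, the semisimple part of the stabilizer of $\mu(m)$ acts locally freely at $m$.
\end{enumerate}

\subsection{The fusion product}
Put
$$Z=\{(m,z)\in N\times\C^{l+1}\ |\ |z_i|^2=\ell_i(\mu(m)),\ i=0,\dots,l\},$$
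and let $H$ act by
\begin{equation}\label{action}
h\cdot(m,z)=\big(hm,\,(h^{\Lambda_i}z_i)_i\big).
\end{equation}
The coroots $\alpha_i^\vee$ with $z_i=0$ are a basis of a Cartan subalgebra of the semisimple group in (T). So by (T) the corresponding $d(\ell_i\circ\mu)$ are independent on $T_mN$, the set $Z$ is a compact manifold, and the action is locally free. The orbifold
$$X=Z/H$$
is the space $X_N$ of [C, C2], with the toric variety of $C$ written in homogeneous coordinates. It is the union of the open manifold $N^\circ$ and the divisors $X_i=\{z_i=0\}$.

An $H$-equivariant bundle $E$ on $N$, such as $L$, pulls back to $Z$ and descends to $X$. We keep the same letter for the result. The torus $H$ still acts on $X$ and on $E$, by
$$h[e,z]=[he,z]=[e,(h^{-\Lambda_i}z_i)_i].$$
Its central factor $U(1)$ acts trivially on $X$. The last expression shows that
\begin{equation}\label{trivial}
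U_i\ \text{ acts trivially on }X_i\text{ and on }E|_{X_i}.
\end{equation}

Each $\nu\in\hat P$ gives two equivariant line bundles on $X$, which agree over $N^\circ$:
$$x^\nu=X\times\C_\nu,\qquad y^\nu=\text{the bundle descended from }N\times\C_\nu .$$
Put $\zeta^\nu=x^\nu y^{-\nu}$ and $\zeta_i=\zeta^{\Lambda_i}$. Then $z_i$ is an invariant section of $\zeta_i^{-1}$ vanishing transversally along $X_i$.

The form $\omega$ descends to $X$ but degenerates along the divisors. The definition in [C2, Sect.~2] includes a $T$-invariant almost complex structure $J$ on $X$ with $\omega(\cdot,J\cdot)>0$ on $N^\circ$. We allow any such $J$. Each $X_i$ is a union of components of the fixed set of $U_i$, so it is almost complex. The moment map $|z_i|^2$ of $U_i$ has a minimum along $X_i$, so the normal weight is $-1$. Thus the complex normal bundle of $X_i$ is $\zeta_i^{-1}$, and not its conjugate.

The fusion product and its line bundle (written $V^k$ in [C]) are
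$$Y=G\times_TX,\qquad V=G\times_TL .$$

\subsection{The fixed point formula}
We use the fixed point formula for a torus acting on a compact almost complex orbifold ([Ve], [M1, Sect.~3]):
\begin{equation}\label{fpf}
\RR(X,E)=\sum_F\int_{\tilde F}\tau_F\,\frac{\Ch(E)}{\Ch(\wedge_{-1}\mathcal N_F^*)} .
\end{equation}
Here $F$ runs over the fixed components, $\mathcal N_F$ is the normal bundle, and $\tilde F$ is the inertia orbifold of $F$. The form $\tau_F$ depends only on $F$, and $\Ch$ is the equivariant Chern character twisted by the isotropy. An isolated smooth fixed point $p$ with tangent weights $\gamma_j$ contributes $\Ch(E_p)/\prod(1-e^{-\gamma_j})$. It follows that ([M1, Sect.~3])
$$\RR(Y,V)=\Ind\RR(X,L),\qquad\text{where }\ \Ind\psi=\sum_{w\in W}w\Big(\frac{\psi|_T}{D}\Big).$$

\begin{lemma}\label{basic}
1). $\RR(X,(1-\zeta_i)E)=\RR(X_i,E)$ for every equivariant bundle $E$ on $X$.

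2). $\RR(Y,V)$ is an integral combination of the $\chi_c$ with $c\in P_+^k$.
\end{lemma}

\Pf 1). A fixed component $F$ is either disjoint from $X_i$ or contained in it. In the first case $z_i$ trivializes $\zeta_i$ on $F$, and $F$ contributes $0$. In the second, $1-\zeta_i$ cancels the factor of the denominator in (\ref{fpf}) which comes from the normal bundle of $X_i$.

2). By Kostant's formula and (\ref{trivial}), the weight of $T$ on $L|_F$ is $k\mu(F)\in kC$. Continue (\ref{fpf}) analytically, substituting $e^{R(\nu|\xi)}$ for $e^\nu$, with $\xi\in\ft$ generic. As $R\to+\infty$ the reciprocals of the denominators stay bounded. Hence $\RR(X,L)=O(e^{R\max(kC|\xi)})$ for all generic $\xi$, so its weights lie in $kC$. Finally $\Ind e^c=\chi_c$ for dominant $c$. QED

\section{When the moment map reaches a wall}

For $f=\sum c_\nu e^\nu\in\Z[\hat P]$ we write $f(x)=\sum c_\nu x^\nu$ and $f(y)=\sum c_\nu y^\nu$.

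\subsection{The boundary divisors are $\PP^1$-bundles}
In the holomorphic case the next lemma amounts to $H^*(\PP^1,\mathcal O(-1))=0$.

\begin{lemma}\label{vanish}
If $f\in\Z[\hat P]$ is $r_i$-invariant, then $\RR(X_i,L\,y^{\Lambda_i}f(y))=0$.
\end{lemma}

\Pf The group $K_i$ fixes the closure of $C_i$ pointwise, and the $\Lambda_j$, $j\ne i$, extend to characters of $K_i$. So (\ref{action}) defines an action of $K_i$ on $Z_i=Z\cap\{z_i=0\}$. The stabilizer of $(m,z)$ has its Lie algebra in $\mathfrak{su}(2)_i+\sum_{z_j=0}\R\alpha_j^\vee$, so it is finite by (T). We get an $H$-equivariant fibration of orbifolds
$$X_i=Z_i/H\longrightarrow Z_i/K_i$$
with fibre $K_i/H=\PP^1$. Both $L$ and $f(y)$ are pulled back from the base, because $L$ is $K_i$-equivariant and $f$ is a virtual character of $K_i$. Orient the fibres so that $y^\nu$ has degree $-\nu_i$.

We claim that $TX_i$ has degree $2$ on the fibres. By continuity it is enough to treat the fibre through a point $m$ with $\mu(m)\in C_i$. A $U_i$-equivariant bundle on $SU(2)_i$ descends to $U_i\backslash SU(2)_i=\PP^1$. Let $d$ denote the degree of the descended bundle, so that $d(\C_\nu)=-\nu_i$. Consider the orbit map $\phi_0:SU(2)_i\to N$, $g\mapsto gm$. Push it along an invariant vector field on $N$, transverse to the wall, to get $U_i$-equivariant maps $\phi_\tau$ into $N^\circ$ for small $\tau>0$. The bundle $TS_i$ is $SU(2)_i$-equivariant, so
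$$d(\phi_\tau^*TS_i)=d(\phi_0^*TS_i)=0 .$$
Then (\ref{split}) gives $d(\phi_\tau^*TN^\circ)=2$.

Now regard the $\phi_\tau$ as maps to $X$, by taking $z_j=\sqrt{\ell_j}$. Then $\phi_0$ parametrizes the fibre, and letting $\tau\to0$ gives
$$d\big(\phi_0^*(TX_i\oplus\zeta_i^{-1})\big)=2 .$$
The bundle $\phi_0^*\zeta_i$ is equivariantly trivial, since $x^\nu$ and $y^\nu$ both pull back to $\C_\nu$. As $U_i$ acts trivially on $TX_i$, the number $d(\phi_0^*TX_i)$ is its ordinary degree on the fibre. This proves the claim.

Twist the $\mathrm{Spin}^c$ structure of $X_i$ by $y^{\Lambda_i}$. Its determinant line $\det TX_i\otimes y^{2\Lambda_i}$ has degree $0$ on the fibres. By Hodge theory on each fibre, this line has an invariant connection which is flat along the fibres. On $L$ and on the two summands of $f(y)$ take connections pulled back from the base. Give $X_i$ an invariant submersion metric with round, totally geodesic fibres of radius $\delta$. As $\delta\to0$, the scalar curvature is $2\delta^{-2}+O(1)$, by [B, 9.70]. The curvatures of the chosen connections vanish on vertical planes, so they have norm $O(\delta^{-1})$. By the Lichnerowicz formula [LM, App.~D], the twisted Dirac operators are invertible for small $\delta$. Their equivariant indices therefore vanish. QED

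\subsection{Two reflection symmetries}
Fix $s\in\Greg$. Let $E$ be an integral combination of monomials $x^\nu y^{\nu'}$ with $\nu+\nu'$ of level $0$. Define
$$I(E)=\Ind\RR(X,LE)\,(s),\qquad \partial_i(E)=I(\zeta_i^{-1}E)-I(E).$$
By Lemma \ref{basic},
$$\partial_i(E)=\Ind\RR(X_i,L\,x^{-\Lambda_i}y^{\Lambda_i}E)\,(s).$$

\begin{lemma}\label{reflect}
1). $\partial_i(E)=0$ if $E$ is invariant under $r_i$ acting on the exponents of $x$ alone, or on those of $y$ alone.

2). $\partial_i(x^{r_i\beta}\zeta^{r_i\nu})=\partial_i(x^\beta\zeta^\nu)$ for $\beta\in P$, $\nu\in\hat P$.
\end{lemma}

\Pf 1). The case of $y$ is Lemma \ref{vanish}, since powers of $x$ factor out of $\RR$.

For the case of $x$, note that by (\ref{trivial}) all weights of $\RR(X_i,Ly^{\nu'})$ are fixed by $r_i$. So is $\hat\rho-\Lambda_i$. Therefore
$$\psi=e^{\hat\rho}\,\RR(X_i,L\,x^{-\Lambda_i}y^{\Lambda_i}E)$$
is $r_i$-invariant, and its weights have level $k+\hv$. Define a linear functional by
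$$A(e^\nu)=\sum_{w\in W}(-1)^{|w|}e^{w\bar\nu}(s),$$
where $\bar\nu$ is the restriction of $\nu$ to $T$. Then $\partial_i(E)=A(\psi)/A(e^\rho)$. For $\nu$ of level $k+\hv$ we have $A(e^{r_i\nu})=-A(e^\nu)$. This is clear for $i>0$. For $i=0$ it holds because $\overline{r_0\nu}=r_\theta\bar\nu+(k+\hv)\theta$, and $e^{(k+\hv)w\theta}=1$ on $\Gamma$. Hence $A(\psi)=0$.

2). By 1), applying $r_i$ to either set of exponents changes the sign of $\partial_i$. Apply it to both. QED

\subsection{Linearity over the characters of $G$}

\begin{proposition}\label{linear}
If $f\in\Z[P]$ is $W$-invariant and $s\in\Greg$, then
$$I(f(y))=I(f(x))=f(s)\,\RR(Y,V)(s).$$
\end{proposition}

\Pf The second equality is clear. For the first, write $f=\sum c_\beta e^\beta$. We pass from $x^\beta$ to $y^\beta=x^\beta\zeta^{-\beta}$ one divisor at a time, in the order dictated by a straight line.

For $\xi\in\ft$ put $\fl{\xi}=\sum_{i=0}^l\fl{\xi_i}\Lambda_i\in\hat P$. Fix a small $\eta\in\ft$ in general position. For each $w\in W$ and each $\beta$ with $c_\beta\ne0$, consider the segment
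$$\xi(\tau)=w\eta-\tau\beta,\qquad 0\le\tau\le1,$$
and the step function $\tau\mapsto I(x^\beta\zeta^{\fl{\xi(\tau)}})$. It jumps only when a coordinate $\xi_i(\tau)$ is an integer, and this does not happen at the end points. By the definition of $\partial_i$, the jump is
$$\sgn(\beta_i)\,\partial_i\big(x^\beta\zeta^{\fl{\xi(\tau)}}\big).$$
Indeed, if $l\ge2$, no two coordinates are proportional on $\ft$, so only one is an integer at a time. If $l=1$, both are integers at once, but one increases while the other decreases. The jump is then the sum of the two such terms.

Adding all the jumps, with the coefficients $c_\beta$, gives
\begin{multline}\label{green}
\sum_{w\in W}\Big(I\big(\zeta^{\fl{w\eta}}f(y)\big)-I\big(\zeta^{\fl{w\eta}}f(x)\big)\Big)\\
=\sum_{i=0}^l\ \sum_{(w,\beta,\tau):\ \xi_i(\tau)\in\Z}c_\beta\,\sgn(\beta_i)\,\partial_i\big(x^\beta\zeta^{\fl{\xi(\tau)}}\big).
\end{multline}

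Fix $i$. The involution $(w,\beta,\tau)\mapsto(r_iw,r_i\beta,\tau)$ replaces $\xi=\xi(\tau)$ by $r_i\xi$, so it acts on the terms of the inner sum. It preserves $c_\beta$ and reverses $\sgn(\beta_i)$. Since $\xi_i\in\Z$, we have
$$\fl{r_i\xi}=\fl{\xi}-\xi_i\alpha_i=r_i\fl{\xi}.$$
So by Lemma \ref{reflect}, 2) the involution preserves the factor $\partial_i(\cdots)$. Thus the right side of (\ref{green}) is $0$.

On the left side, $\eta$ is small, so $\zeta^{\fl{w\eta}}$ is a product of distinct factors $\zeta_i^{-1}$. Both $f$ and the $\Lambda_j$, $j\ne i$, are $r_i$-invariant. By Lemma \ref{reflect}, 1) these factors can be removed one after another without changing $I$. So the left side is $|W|\big(I(f(y))-I(f(x))\big)$. QED

\medskip
{\it Remark:} This section applies to any prequantized Hamiltonian $LG$-manifold whose moment map is proper and transversal to $\ft$.

\section{Weights at the interior fixed points and Riemann-Roch}

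A point $(g,g',\mu)$ of $N$ is fixed by $T$ exactly when $g,g'\in T$, that is, when
$$g=\exp(ua),\quad g'=\exp(vb),\quad \mu=ua+vb+t\qquad(u,v\in W,\ t\in M).$$
By (T), such a $\mu$ lies on no affine root hyperplane. So for each $(u,v)$ there is exactly one $t$ with $\mu\in W(\Cint)$.

The {\it interior} fixed points of $Y$ are the $W$-translates of the fixed points in $N^\circ$. By the above, they are indexed by $W\times W$. The point $p$ with index $(u,v)$ corresponds to the fixed point $q=(u\lambda,v\lambda')$ of $\Ad_G\lambda\times\Ad_G\lambda'$. Let $\FC_p$ be the contribution of $p$ to $\RR(Y,V)$, and $\FC_q$ that of $q$ to
$$\RR(\Ad_G\lambda\times\Ad_G\lambda',L_\lambda\otimes L_{\lambda'})=\chi_\lambda\chi_{\lambda'} .$$
These functions have no poles at regular elements of $T$.

\subsection{Removing the boundary}

\begin{proposition}\label{interior}
For $s\in\Greg$ we have $\RR(Y,V)(s)=\sum_p\FC_p(s)$, where the sum is over the interior fixed points.
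\end{proposition}

\Pf Since $a\in\Cint$, the map $\exp:\Ad_Ga\to\cC_a$ is a diffeomorphism. For $(g,g',\mu)\in N$, project the preimage of $g$ to the orthogonal complement of $\ft$ in $\mathfrak g$. This defines a $T$-equivariant map
$$\kappa:N\to\bigoplus_{\alpha\in\Delta_+}\C_\alpha .$$
If $\kappa=0$ then $g\in T$, hence $g'\in T$, and the point is fixed by $T$. There is no such point over the walls of $C$. So $\kappa$ is an invariant section of $\bigoplus y^\alpha$ with no zero on any $X_i$. Its Koszul complex is exact there, and so the class $D(y)=\prod_{\alpha\in\Delta_+}(1-y^{-\alpha})$ restricts to zero on every $X_i$.

Take $f=\prod_{\alpha\in\Delta}(1-e^\alpha)=|D|^2$, which is $W$-invariant and divisible by $D$. In the formula (\ref{fpf}) for $\RR(X,Lf(y))$, every component on the boundary contributes $0$. At an interior fixed point, $f(y)$ has character $f$. Therefore
$$I(f(y))=f(s)\sum_p\FC_p(s).$$
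Compare with Proposition \ref{linear}, and divide by $f(s)\neq0$. QED

\subsection{The weights}
Let $p\in N^\circ$ be a fixed point, with $\mu(p)=ua+vb+t$. For $\alpha\in\Delta_+$ put
$$n_\alpha=(\alpha|t),\qquad\sigma_\alpha=\sgn(\alpha|ua),\qquad\sigma'_\alpha=\sgn(\alpha|vb).$$
The tangent weights at $q$ are the $\sigma_\alpha\alpha$ and the $\sigma'_\alpha\alpha$.

\begin{lemma}\label{weights}
The weights of $T_pX$ are $\epsilon_\alpha\alpha$, $\alpha\in\Delta_+$, where
$$\epsilon_\alpha=2n_\alpha+\sigma_\alpha+\sigma'_\alpha-1\in\{1,-1\}.$$
\end{lemma}

\Pf The space $T_pX$ is the kernel of a surjection $\mathfrak g/\ft\oplus\mathfrak g/\ft\to\mathfrak g/\ft$ of real $T$-modules. So its weights are $\epsilon_\alpha\alpha$ for some signs $\epsilon_\alpha$. Fix $\alpha$ and drop it as a subscript. Near $p$, the points fixed by the subtorus with Lie algebra $\ker\alpha$ form a surface. On this surface $(\alpha|\mu)$ has a nondegenerate maximum at $p$ if $\epsilon=1$, and a nondegenerate minimum if $\epsilon=-1$.

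On the surface, $g$ and $g'$ are conjugate to $\exp(ua)$ and $\exp(vb)$ under the subgroup $SU(2)$ of the root $\alpha$. Put $A=(\alpha|ua)$ and $B=(\alpha|vb)$. Then $0<|A|,|B|<1$. Divide $g$ by $\exp(ua-\frac A2\alpha^\vee)$ and $g'$ by $\exp(vb-\frac B2\alpha^\vee)$; these two elements commute with the subgroup. We obtain unit quaternions
$$\cos\pi A+\mathbf e\sin\pi A,\qquad\cos\pi B+\mathbf e'\sin\pi B,$$
where $\mathbf e,\mathbf e'$ are unit vectors which agree at $p$. Their product has real part $\cos\pi((\alpha|\mu)-n)$. Hence
$$(-1)^n\cos\pi(\alpha|\mu)=\cos\pi(A+B)+(1-\mathbf e\cdot\mathbf e')\sin\pi A\,\sin\pi B .$$
As $0<(\alpha|\mu)<1$ and the cosine decreases on $(0,\pi)$, this gives $\epsilon=(-1)^n\sigma\sigma'$.

Let $j=(\sigma+\sigma')/2$. From $|A+B-j|<1$ and $0<A+B+n<1$ we get $n+j\in\{0,1\}$. Since $\sigma\sigma'=-(-1)^j$, we conclude that $\epsilon=-(-1)^{n+j}=2(n+j)-1$. QED

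\subsection{The main theorem}

\begin{theorem}[Chang]\label{main}
Let $\lambda,\lambda'\in P_+^k$ be a generic pair, with fusion product $(Y,V)$.

1). If $p$ is an interior fixed point with $\mu(p)=ua+vb+t$, and $q=(u\lambda,v\lambda')$, then
$$\FC_p=e^{(k+\hv)t}\,\FC_q .$$

2). For all $s\in\Greg$,
$$\RR(Y,V)(s)=\chi_\lambda(s)\chi_{\lambda'}(s).$$

3). $\RR(Y,V)=\sum_{c\in P_+^k}m_c\chi_c$, where
$$m_c=\frac1{|M^*/(k+\hv)M|}\sum_{s\in\Greg/W}\overline{\chi_c(s)}\,|D(s)|^2\,\chi_\lambda(s)\chi_{\lambda'}(s).$$
\end{theorem}

{\it Remark:} The elements $\exp\frac{\nu+\rho}{k+\hv}$, $\nu\in P_+^k$, represent $\Greg/W$. The factor $|D|^2$ is the one written in [C] as a signed square of the Weyl denominator. Regularity of $s$ is needed in 2): at $s=1$ the two sides are the dimensions of the fusion tensor and of the ordinary tensor product.

\medskip
\Pf 1). By $W$-equivariance we may assume $p\in N^\circ$. The weights of $T_pY$ are the $\alpha$ and the $\epsilon_\alpha\alpha$, $\alpha\in\Delta_+$. The weight of $V_p$ is $u\lambda+v\lambda'+kt$. For a sign $\sigma$ we have
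$$1-e^{-\sigma\alpha}=(-e^\alpha)^{(1-\sigma)/2}(1-e^{-\alpha}).$$
So Lemma \ref{weights} gives
$$\frac{\FC_p}{\FC_q}=e^{kt}\prod_{\alpha\in\Delta_+}\frac{(1-e^{-\sigma_\alpha\alpha})(1-e^{-\sigma'_\alpha\alpha})}{(1-e^{-\alpha})(1-e^{-\epsilon_\alpha\alpha})}=e^{kt}\prod_{\alpha\in\Delta_+}(-e^\alpha)^{n_\alpha}.$$
The sum $\sum n_\alpha=2(\rho|t)$ is even. Also $\sum n_\alpha\alpha=\hv t$, because the Killing form is $2\hv(\cdot|\cdot)$. Hence the ratio is $e^{(k+\hv)t}$.

2). Since $t\in M$, the character $e^{(k+\hv)t}$ is trivial on $\Gamma$. By Proposition \ref{interior} and 1),
$$\RR(Y,V)(s)=\sum_p\FC_p(s)=\sum_q\FC_q(s)=\chi_\lambda(s)\chi_{\lambda'}(s).$$

3). The expansion exists by Lemma \ref{basic}. For $c\in P_+^k$, the weight $c+\rho$ lies in $(k+\hv)\Cint$. So the weights $w(c+\rho)$, with $w\in W$ and $c\in P_+^k$, are distinct modulo $(k+\hv)M$, and they define distinct characters of $\Gamma$. The Weyl character formula now gives
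$$\sum_{s\in\Gamma}\chi_{c'}(s)\overline{\chi_c(s)}\,|D(s)|^2=|W|\,|\Gamma|\,\delta_{cc'},\qquad c,c'\in P_+^k .$$
Only regular $s$ contribute, $W$ acts freely on $\Greg$, and $|\Gamma|=|M^*/(k+\hv)M|$. Multiply the identity in 2) by $\overline{\chi_c(s)}|D(s)|^2$ and sum over $\Greg/W$. QED

\section{References}
{\small\parindent=0pt\parskip=3pt

[AMM] A. Alekseev, A. Malkin and E. Meinrenken, {\it Lie group valued moment maps}, J. Differential Geom. 48 (1998), 445--495.

[AMW] A. Alekseev, E. Meinrenken and C. Woodward, {\it The Verlinde formulas as fixed point formulas}, J. Symplectic Geom. 1 (2001), 1--46. See also arXiv:math/0005046.

[AS] M. F. Atiyah and G. B. Segal, {\it The index of elliptic operators II}, Ann. of Math. 87 (1968), 531--545.

[B] A. Besse, {\it Einstein manifolds}, Springer, 1987.

[C] S. X. Chang, {\it Fusion product of co-adjoint orbits}, arXiv preprint, December 1998.

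[C2] S. X. Chang, {\it Fixed point formula and loop group actions}, arXiv:math/9812148.

[K] V. Kac, {\it Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

[LM] H. B. Lawson and M.-L. Michelsohn, {\it Spin geometry}, Princeton University Press, 1989.

[LoM] Y. Loizides and E. Meinrenken, {\it Verlinde sums and $[Q,R]=0$}, preprint, 2022.

[LS] Y. Loizides and Y. Song, {\it Quantization of Hamiltonian loop group spaces}, Math. Ann. 374 (2019), 681--722.

[M1] E. Meinrenken, {\it Symplectic surgery and the $\mathrm{Spin}^c$-Dirac operator}, Adv. Math. 134 (1998), 240--277.

[M2] E. Meinrenken, {\it Twisted K-homology and group-valued moment maps}, Int. Math. Res. Not. (2012); arXiv:1008.1261.

[MW] E. Meinrenken and C. Woodward, {\it Hamiltonian loop group actions and Verlinde factorization}, J. Differential Geom. 50 (1998), 417--469.

[ST] A. Szenes and O. Trapeznikova, {\it The parabolic Verlinde formula: iterated residues and wall-crossings}, arXiv:2112.15149.

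[TW] C. Teleman and C. Woodward, {\it The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. 170 (2009), 495--527.

[Ve] M. Vergne, {\it Equivariant index formulas for orbifolds}, Duke Math. J. 82 (1996), 637--652.

[V] E. Verlinde, {\it Fusion rules and modular transformations in 2D conformal field theory}, Nuclear Phys. B 300 (1988), 360--376.

}
\end{document}
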